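# Exact Compositional Verification of Interactive Markov Chains Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best probability with which an interactive Markov chain (IMC) can reach a goal before a deadline, whatever its environment does, can be approximated to any precision. We prove that no algorithm compares it with a threshold. Firstly, the problem is undecidable for every fixed rational clock resolution, deadline and threshold in $(0,1)$. This holds with one external action and no assumption on the environment. Secondly, some IMC have optimal schedulers but no computable one. Thirdly, for schedulers with exact clocks, the problem is undecidable under one fixed untimed assumption.

## 1 Introduction

Compositional verification gives a guarantee for a component before the rest of the system is known. A typical requirement says that a request is served within time $T$ with probability at least $p$. The verification question is whether the component can be scheduled to meet the requirement in every admissible environment. The synthesis question asks for such a scheduler. We show that neither has an algorithmic solution.

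**Interactive Markov chains** combine exponentially distributed delays with instantaneous actions, on which components synchronize. Their compositional time-bounded analysis was introduced in [BHK+12]. Hermanns, Krčál and Křetínský [HKK13] extended it to all IMC and to assumptions on the environment. They approximate the optimal guarantee for schedulers that read the time with a fixed resolution $\delta$. Approximation settles a requirement unless the optimum equals $p$. For closed systems, this last case has been treated with transcendental number theory. For open systems, we show that it contains the halting problem.

**Example.** Let $t$ be the time left after an initial random delay. The environment may start a subsystem that succeeds with probability $f(t)$. It may instead let the scheduler toss a coin between two subsystems that succeed with probabilities $f(t)+g(t)$ and $f(t)-g(t)$. Suppose that $g$ changes sign within one tick of the scheduler's clock. A biased coin then does worse than $f$ at some times, and the environment picks exactly those times. So keeping one number, the overall guarantee, forces the scheduler to satisfy an identity between *functions* of $t$. Such identities can store vectors of any dimension, and we show how to compute with them.

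**Our contribution** is threefold.

1. For all fixed rationals $\delta,T>0$ and $0<p<1$, it is undecidable whether a component can guarantee probability at least $p$. The scheduler sees every state change of the component, and the environment is unrestricted.
2. There is a component for which the optimal guarantee is attained, but by no computable scheduler.
3. Dropping the clock resolution does not make the assume-guarantee problem decidable.

The proofs have two main ingredients. One is a cycle of constant rates that applies linear maps to a vector stored in the unobserved digits of the time. The other makes the threshold rational. This takes work, because the probabilities produced by exponential delays are typically transcendental.

**Related work.** Exact time-bounded reachability is decidable for continuous-time Markov chains [ASSB00]. Optimal strategies can be computed for decision processes and games in which no player sees the time [RS10, BFK+13]. Rabe and Schewe [RS13] also study *asymmetric* games, where only the adversary sees the time, and show that their results for the symmetric case do not carry over. This is the setting closest to ours. For closed decision processes with exact clocks, Majumdar, Salamati and Soudjani [MSS20] prove decidability under Schanuel's conjecture. They also reduce the bounded continuous Skolem problem to the existence of a stationary optimal scheduler.

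The undecidability results known to us in this area use further features. These include several clocks with guards [ABK+16], several independent controllers and unbounded time [HKV16], or hidden random states [MHC03].

Some of our tools have precedents. Enforcing linear equations through the threat of a deviation appears in [UW11], and in the undecidability proof for deterministic strategies in multi-objective games [CFK+13]. Section 7 uses splitting of beliefs in the style of [AM95]. Encoding Diophantine equations by matrix products is classical, see [SS78].

## 2 Interactive Markov Chains

In this section, we recall the model from [HKK13].

**Definition 1 (IMC).** An IMC has a finite set of states, an initial state $s_0$, and two kinds of transitions. An *interactive* transition is labelled by the internal action $\tau$ or by an external action. A *Markovian* transition from $s$ to $s'$ has a rate $R(s,s')>0$. We put $R(s)=\sum_{s'}R(s,s')$.

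IMC given as input have rational rates. The closed IMC $\mathcal C|\mathcal E$ is the product of a component $\mathcal C$ and an environment $\mathcal E$. External actions are taken jointly and renamed to $\tau$, while all other transitions interleave. As in [HKK13], every cycle of a closed IMC is assumed to contain a Markovian transition.

A closed IMC leaves a state with a $\tau$ transition immediately, along some $\tau$ transition. In any other state $s$, it waits for an exponential time with rate $R(s)$ and moves to $s'$ with probability $R(s,s')/R(s)$. A *path* lists the states visited so far and their entry times.

**Definition 2 (Scheduler).** A scheduler is a measurable map that assigns to each path a probability distribution over the $\tau$-successors of its last state, if there are any.

## 3 Time-Bounded Reachability

In this section, we define the problems and state the results. Fix a set $G$ of goal states of $\mathcal C$ and a deadline $T$.

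A scheduler $\sigma$ of $\mathcal C$ observes only the steps of $\mathcal C$. A scheduler $\pi$ of $\mathcal C|\mathcal E$ *respects* $\sigma$ if, after each path, its probabilities for the internal transitions of $\mathcal C$ are those of $\sigma$ times a common factor in $[0,1]$. The *guarantee* of $\sigma$ is
$$\inf_{\mathcal E,\ \pi\text{ respects }\sigma}\ \mathcal P^{\pi}_{\mathcal C|\mathcal E}\big[\Diamond^{\le T}G\big].$$

### 3.1 Clock resolution and specifications

The intervals $[k\delta,(k+1)\delta)$ are called *slots*. The *record* of a path replaces each entry time by its slot. A scheduler has *resolution* $\delta$ if it depends only on the record. This is the scheduler class of [HKK13, Section 3.2]. Such a scheduler is *computable* if its probabilities can be computed from the record to any precision. Let $v^\delta(\mathcal C)$ be the supremum of the guarantees of schedulers of resolution $\delta$, with $\mathcal E$ ranging over all IMC.

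We need only specifications in which the flow of time never changes the location. Such an *untimed specification* $\mathcal S$ is a deterministic finite automaton of *may* transitions, some of which are also *must* transitions. We give it the meaning it has in the product construction of [HKK13, Section 4]. That is, $\mathcal E$ *conforms* to $\mathcal S$ if some relation between states and locations contains the initial pair and, for each related pair $(e,q)$:

- the action of each must transition of $q$ is available in $e$;
- each external transition of $e$ is matched by a may transition of $q$, with related targets;
- each internal or Markovian successor of $e$ is related to $q$.

Let $v_{\mathcal S}(\mathcal C)$ be the supremum of the guarantees of *all* schedulers, with $\mathcal E$ ranging over the conforming IMC.

### 3.2 Exact verification and synthesis

Fix any rationals $\delta,T>0$ and $0<p<1$.

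**Theorem 1.** *It is undecidable whether a given IMC $\mathcal C$ satisfies $v^\delta(\mathcal C)\ge p$. The problem is co-r.e.-hard already for components with one external action and a fixed transition graph, so that only rates are input.*

The value is approximable [HKK13], so the problem is in fact co-r.e.-complete. The supremum is attained for our components. Hence it is equally undecidable whether some scheduler of resolution $\delta$ guarantees $p$.

**Theorem 2.** *There is an IMC with $v^\delta(\mathcal C)=p$ for which some scheduler of resolution $\delta$ guarantees $p$, but every computable one guarantees less.*

**Theorem 3.** *There is an untimed specification $\mathcal S$ such that it is undecidable whether a given IMC satisfies $v_{\mathcal S}(\mathcal C)>p$. The problem is r.e.-hard.*

Rescaling time, we assume $T=1$ from now on. The variable $t$ always denotes the *remaining* time.

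## 4 Turn-Based Components

In this section, we remove the quantifier over environments for a simple class of components.

**Definition 3.** An IMC is *turn-based* if it has a single absorbing state $\mathit{goal}$ as its goal, no self-loops, no cycle of interactive transitions, and only the following kinds of states:

- *timed* states, with only Markovian transitions (possibly none);
- *controller* states, with only $\tau$ transitions;
- *environment* states, with exactly two transitions, labelled $\tau$ and $\mathsf a$, to different states.

The successors of controller and environment states are called *options*. We allow environment states with more options as shorthand for a chain of binary ones.

Let $h$ be a path that enters its last state $s$ at remaining time $t$. We write $hs'$ for its extension by $s'$ at the same moment, and $hs'[u]$ for its extension at remaining time $u$. For a scheduler $\sigma$, consider the equations
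$$
W(h)=\begin{cases}
1 & s=\mathit{goal},\\
\sum_{s'}\sigma(h)(s')\,W(hs') & s\text{ a controller state},\\
\min_{s'}W(hs') & s\text{ an environment state},\\
\int_0^t e^{-R(s)(t-u)}\sum_{s'}R(s,s')\,W(hs'[u])\,du & \text{otherwise.}
\end{cases}\tag{1}
$$

**Lemma 1.** *Let $\mathcal C$ be turn-based.*

1. *The equations (1) have a unique bounded measurable solution, and $W(s_0)$ is the guarantee of $\sigma$.*
2. *If $\sigma$ has resolution $\delta$, then $W(h)$ depends only on $t$ and the record of $h$. For each record it is continuous in $t$.*
3. *Some scheduler of resolution $\delta$ attains $v^\delta(\mathcal C)$.*

We measure $W$ against the baseline $1-e^{-t}$ by writing
$$W=1-e^{-t}+e^{-3t}\,U .$$
At controller and environment states, $U$ obeys the same equations as $W$. If $s$ is timed with $R(s)=3$ and $R(s,\mathit{goal})=1$, substitution into (1) gives
$$U(h)=\int_0^t\sum_{s'\ne \mathit{goal}}R(s,s')\,U(hs'[u])\,du.\tag{2}$$

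The options in our components often lead to Markov chains with a prescribed *success function*, by which we mean the probability of reaching $\mathit{goal}$ within time $t$.

**Lemma 2.** *Let $n\ge1$. One can construct acyclic Markov chains with rational rates and the following success functions.*

1. *The function $e^{-nt}\sum_{k=0}^n\binom nk w_k(e^t-1)^k$, for any rationals $0=w_0\le\dots\le w_n\le1$ with $w_{n-1}<1$.*
2. *The function $1-e^{-t}+e^{-3t}q(t)$, for any $q\in\mathbb Q[t]$ of degree less than $n$ with $q(0)=0$ and coefficients sufficiently small in terms of $n$. The transition graph depends only on $n$.*

The chain of item 2 is called the *leaf* $L[q]$. At its initial state, $U=q(t)$.

Finally, $\lambda\cdot\mathcal M$ denotes the component that takes one Markovian transition of rate $\lambda$ and then behaves as $\mathcal M$. If $U=0$ whenever $\mathcal M$ is entered, the guarantee in $\lambda\cdot\mathcal M$ is
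$$\beta_\lambda:=\int_0^1\lambda e^{-\lambda(1-t)}(1-e^{-t})\,dt .$$

## 5 Storing Vectors in the Clock

In this section, we reduce an undecidable problem about polytopes to the question whether $\beta_\lambda$ can be guaranteed.

**Definition 4.** A *polyhedral system* $\Pi$ consists of a point $x_0\in\mathbb Q^d$ and non-empty rational polytopes $K\subseteq\mathbb R^d$ and $P_1,\dots,P_m\subseteq\mathbb R^d\times\mathbb R^d$. A *solution* assigns a point $x_w\in K$ to every word $w\in\{1,\dots,m\}^*$, such that the empty word gets $x_0$ and $(x_w,x_{wi})\in P_i$ for all $w$ and $i$.

A *linear system* consists of a rational vector $l$ and rational matrices $M_1,\dots,M_m$ with $\|M_i\|_\infty\le\frac12$. A point $x$ is *safe* if $\langle l,M_{i_k}\cdots M_{i_1}x\rangle\ge0$ for all $k\ge0$ and all $i_1,\dots,i_k$. For $\|x_0\|_\infty\le\frac12$, safety of $x_0$ is equivalent to solvability of the polyhedral system
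$$K=\{x\in[-1,1]^d:\langle l,x\rangle\ge0\},\qquad P_i=\{(x,M_ix):x\in[-1,1]^d\}.\tag{3}$$

**Lemma 3.**

1. *For some linear system, safety of a given rational $x_0$ with $\|x_0\|_\infty\le\frac12$ is co-r.e.-hard.*
2. *Some polyhedral system has a solution but no computable solution.*

We now turn a polyhedral system into a component. Let $\ell=1-\delta(\lceil1/\delta\rceil-1)$. The remaining times $t\in(0,\ell]$ form the last slot before the deadline. For a small rational $\kappa>0$, put
$$\psi_j(t)=\kappa\,t^{2j+2}(\ell-t)^2,\qquad \varphi_x=\sum_{j=1}^d x_j\,\psi_j''\quad(x\in\mathbb R^d),$$
where $x_j$ is the $j$th coordinate of $x$. Write $(If)(t)=\int_0^tf$. This encoding has three properties.

- **(E1)** $\varphi_x(0)=\varphi_x'(0)=0$ and $I\varphi_x=\sum_jx_j\psi_j'$, because $\psi_j$ vanishes at $0$ to order at least four.
- **(E2)** $\int_0^\ell\varphi_x=\int_0^\ell I\varphi_x=0$, because $\psi_j(\ell)=\psi_j'(\ell)=0$.
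- **(E3)** $\varphi_x+I\varphi_y=0$ implies $x=y=0$, because the polynomials $\psi_j''$ and $\psi_j'$ have pairwise different degrees.

Put $P_0=\{(0,x_0)\}$. The component $\mathcal M(\Pi)$ starts in $\mathit{in}$ and has the following states, where $0\le i\le m$.

| State | Kind | Successors |
|---|---|---|
| $\mathit{in}$ | environment | $L[0]$ and $S_0$ |
| $N$ | environment | $B,S_1,\dots,S_m$ |
| $B$ | controller | $L[\varphi_x]$ for each vertex $x$ of $K$ |
| $S_i$ | timed | $\mathit{goal}$, $A_i$ and $N$, each with rate $1$ |
| $A_i$ | controller | $L[\varphi_x'-\varphi_y]$ for each vertex $(x,y)$ of $P_i$ |

The leaves exist for small $\kappa$, by (E1) and Lemma 2. A distribution over the vertices of a polytope *selects* its barycentre. By linearity, selecting $x\in K$ in $B$ gives $U=\varphi_x$, and selecting $(x,y)\in P_i$ in $A_i$ gives $U=\varphi_x'-\varphi_y$.

Intuitively, the scheduler in $N$ owes a function $\varphi_x$. The environment may collect the debt in $B$ or move to $S_i$. There the debt can be paid only through $A_i$, which creates a new debt $\varphi_y$ for the next visit to $N$.

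**Proposition 1.** *We have $v^\delta(\lambda\cdot\mathcal M(\Pi))\le\beta_\lambda$, with equality if and only if $\Pi$ has a solution. If a computable scheduler of resolution $\delta$ guarantees $\beta_\lambda$, then $\Pi$ has a computable solution.*

## 6 Rational Thresholds

So far, the threshold is the number $\beta_\lambda$. In this section, we move it to $p$.

For an integer $\lambda\ge2$, let $V_\lambda$ be the $\mathbb Q$-span of $e^{-1},\dots,e^{-\lambda}$. For integers $0\le j<\lambda$,
$$\int_0^1\lambda e^{-\lambda(1-t)}e^{-jt}\,dt=\frac{\lambda}{\lambda-j}\big(e^{-j}-e^{-\lambda}\big).\tag{4}$$
So $\beta_\lambda$ is $1$ plus a negative element of $V_\lambda$, which we want to cancel. Markov chains alone do not help, since the constant term of a success function is its limit as $t\to\infty$, and the rest is never positive. We need a component whose value lies *above* its constant term.

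**Definition 5.** A *calibrator* for $\lambda$ is a component $\mathcal D$ such that the value of $\lambda\cdot\mathcal D$ lies in $d_0+V_\lambda$ for some rational $d_0\in[-1,-\frac13]$.

**Lemma 4.** *For every odd $\lambda\ge15$, there is a turn-based calibrator with respect to $v^\delta$.*

**Proposition 2.** *There are $\lambda$, a rational $\omega>0$ and a turn-based component $\mathcal C[\cdot]$ with a hole such that, for every turn-based $\mathcal M$,*
$$v^\delta(\mathcal C[\mathcal M])=p+\omega\,\big(v^\delta(\lambda\cdot\mathcal M)-\beta_\lambda\big).$$
*Every optimal scheduler of $\mathcal C[\mathcal M]$ restricts to an optimal scheduler of $\lambda\cdot\mathcal M$.*

**Proof of Theorems 1 and 2.** By Propositions 1 and 2, $v^\delta(\mathcal C[\mathcal M(\Pi)])\le p$, with equality exactly when $\Pi$ has a solution. For Theorem 1, take the systems (3) given by Lemma 3(1). One $\kappa$ serves all $x_0$, and only the rates of the leaf below $A_0$ depend on $x_0$. For Theorem 2, take $\Pi$ from Lemma 3(2). The value $p$ is attained by Lemma 1. A computable scheduler attaining it would give a computable solution of $\Pi$. ∎

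## 7 Exact Clocks

In this section, the scheduler sees the time exactly, and we hide the vector in the specification instead.

Fix the linear system of Lemma 3(1), and let $D=2d+1$. The specification $\mathcal S$ has locations $q_0,\dots,q_D$. For each $k\ge1$, there is a must transition $\mathsf{set}_k$ from the initial location $q_0$ to $q_k$. In $q_k$ there are a must loop $\mathsf{get}_k$ and a may loop $\mathsf a$. There are no other transitions.

We extend turn-based components by two kinds of states.

- A *hiding* state has transitions $\mathsf{set}_1,\dots,\mathsf{set}_D$, all to the same successor. Paths contain only states and times, so the scheduler does not learn $k$.
- A *revealing* state has one transition $\mathsf{get}_k$ for each $k$.

Each path contains at most one hiding state, and environment and revealing states occur only after it. From then on, $W$ and $U$ are vectors indexed by $k$, and (1) and (2) hold coordinatewise. At a revealing state, coordinate $k$ is taken from the $\mathsf{get}_k$-successor. At a hiding state, $W$ is the least coordinate of its successor. Lemma 1(1) holds in this form for conforming environments, see Appendix A.

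For $x\in\mathbb R^d$, let $\iota_0(x)=(x,0,0)$ and $\iota_1(x)=(0,x,0)$ in $\mathbb R^d\times\mathbb R^d\times\mathbb R$. Obtain $\chi_b(x)$ from $\iota_b(x)$ by setting the last coordinate to $-\sum_jx_j$. Put $\nu_b(x)=\mathbf 1+\iota_b(x)$, where $\mathbf 1$ is the all-ones vector, and write $\bar b=1-b$. Then
$$\langle\mathbf 1,\chi_b(y)\rangle=0,\qquad\langle\iota_b(x),\chi_b(y)\rangle=\langle x,y\rangle,\qquad\langle\iota_b(x),\chi_{\bar b}(y)\rangle=0.\tag{5}$$

For $X\in\mathbb Q^D$, let $[X]$ be a revealing state whose $\mathsf{get}_k$-successor is $L[\kappa X_kt]$, with one small $\kappa>0$ throughout. Thus $U=\kappa tX$ there. The component $\mathcal N(x_0)$ starts in a hiding state with successor $J$. In the table, $b\in\{0,1\}$, $1\le i\le m$, and $y$ ranges over the standard unit vectors of $\mathbb R^d$ and their negatives.

| State | Kind | Successors |
|---|---|---|
| $J$ | controller | $N_0$ and all $\big[\chi_0(y)-\frac{\langle x_0,y\rangle}{\langle\nu_0(x_0),\mathbf 1\rangle}\mathbf 1\big]$ |
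| $N_b$ | controller | $[-\chi_b(l)]$, all $[\chi_{\bar b}(y)]$, and $A_{b,1},\dots,A_{b,m}$ |
| $A_{b,i}$ | environment | $B_{b,i}$ and $S_{\bar b}$ |
| $B_{b,i}$ | controller | all $[\chi_b(M_i^\top y)+\chi_{\bar b}(y)]$ |
| $S_b$ | timed | $\mathit{goal}$ with rate $1$, $N_b$ with rate $2$ |

**Proposition 3.** *Let $\|x_0\|_\infty\le\frac12$. Then $v_{\mathcal S}(\lambda\cdot\mathcal N(x_0))>\beta_\lambda$ if and only if $x_0$ is not safe.*

**Lemma 5.** *For every odd $\lambda\ge15$, there is a calibrator of the extended kind with respect to $v_{\mathcal S}$.*

**Proof of Theorem 3.** The proof of Proposition 2 uses only the existence of calibrators and equation (1) at the initial state. By Lemma 5, it applies to $v_{\mathcal S}$ as well. By Proposition 3, $v_{\mathcal S}(\mathcal C[\mathcal N(x_0)])>p$ exactly when $x_0$ is not safe. Lemma 3(1) finishes the proof. ∎

## 8 Summary

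Compositional time-bounded reachability for IMC is undecidable with a finite clock resolution and no assumption, and also with exact clocks and an untimed assumption. In the framework of [HKK13], this has the following consequence.

**Corollary.** *The error $\varepsilon$ in the algorithm of [HKK13] cannot be removed. No algorithm decides whether the optimal guarantee meets a threshold, and an optimal scheduler need not be implementable by any program.*

Our results do not settle the case of exact clocks without any assumption, which includes closed IMC. The strict comparison $v^\delta(\mathcal C)>p$ also remains open.

# Appendix

## A Proofs of Lemmata 1 and 2

**Proof of Lemma 1.** Let $\Lambda$ bound the total rates of $\mathcal C$. Define $W^0$ by (1) with the integral replaced by $0$. Define $W^{k+1}$ by (1) with $W^k$ under the integral. This is well defined because the interactive transitions form no cycle.

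Averages and minima do not increase distances. By induction, $|W^{k+1}-W^k|\le(\Lambda t)^{k+1}/(k+1)!$. So $W^k$ converges to a solution, uniformly in $h$ and $\sigma$. Likewise, a solution bounded by $c$ is within $c(\Lambda t)^k/k!$ of $W^k$. This proves uniqueness.

Take any $\mathcal E$ and any $\pi$ respecting $\sigma$. Condition on the joint past at a moment when $\mathcal C$ has just completed a path $h$.

- In a timed state, $\mathcal C$ cannot synchronize. Its next step is determined by its own exponential delays.
- In a controller state, no time passes. After finitely many internal steps of $\mathcal E$, the component moves, and its successor has distribution $\sigma(h)$.
- In an environment state, no time passes and $\mathcal C$ moves to one of the two options.

By induction on $k$, and within it along the interactive transitions, the conditional probability of success is at least $W^k(h)$. Hence the guarantee is at least $W(s_0)$.

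Conversely, let $\mathcal E$ be one state with an $\mathsf a$ loop, and let $\pi$ always take an option with least $W$. Both $W$ and the conditional success probabilities solve (1) with the minimum replaced by this choice. The uniqueness argument shows that they coincide. This proves item 1.

For the components of Section 7, two cases are added. In a hiding state, a conforming environment offers the actions $\mathsf{set}_k$, so one of them is taken at once. The environment then stays related to $q_k$, so in a revealing state $\mathsf{get}_k$ is taken at once. For the converse, take as $\mathcal E$ the automaton $\mathcal S$ with all its may transitions, and let $\pi$ also pick a minimizing $k$.

For item 2, the dependence on the record and $t$ alone holds for each $W^k$ by induction. Continuity follows from the integral in (1) at timed states, and is preserved by averages and minima.

For item 3, the schedulers of resolution $\delta$ form a countable product of simplices, which is compact. Each $W^k(s_0)$ depends continuously on finitely many coordinates. The uniform limit $W(s_0)$ is therefore continuous and has a maximum. ∎

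**Proof of Lemma 2.** Take a line of states $0,\dots,n$. State $k<n$ is left with total rate $\lambda_k$. It moves to $\mathit{goal}$ with probability $(w_{k+1}-w_k)/(1-w_k)$, and to $k+1$ otherwise. Then $\mathit{goal}$ is reached within $k$ steps with probability $w_k$.

Draw all holding times in advance, and let $n(t)$ be the number of steps they allow by time $t$. They are independent of the branching, so the success function is $\mathbb E[w_{n(t)}]$.

For item 1, take $\lambda_k=n-k$ and make state $n$ absorbing. Then $n(t)$ is binomial with parameters $n$ and $1-e^{-t}$, which gives the formula.

For item 2, first take an infinite line with $\lambda_k=3$ and
$$w_k=1-(2/3)^k+3^{-k}q^{(k)}(0).$$
For small $q$, this sequence starts at $0$, increases strictly and stays below $1$. Now $n(t)$ is Poisson with mean $3t$, which gives the stated function. From state $n$ on, each step succeeds with probability $1/3$. So the tail can be replaced by one transition of rate $1$ to $\mathit{goal}$. ∎

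## B Proofs of Lemma 3 and Proposition 1

**Proof of Lemma 3.** We use the Davis–Putnam–Robinson–Matiyasevich theorem [Mat93]: every r.e. set of natural numbers has the form $\{n:\exists y\in\mathbb N^m\ F(n,y)=0\}$ for an integer polynomial $F$.

Let $\mu(n,y)$ be the vector of all monomials in $n,y$ up to a sufficiently large degree. Increasing one variable by $1$ acts on this vector by an integer matrix. Divide these matrices by a common integer $c$ so that their norms are at most $\frac12$. Call the results $M_\star$ for $n$ and $M_i$ for $y_i$.

*Item 1.* Let $F$ define the halting set. Choose $l$ with $\langle l,\mu\rangle=F^2-1$, and use the matrices $M_1,\dots,M_m$. A positive multiple of $\mu(n,0)$ is safe exactly when $F(n,y)\ne0$ for all $y$.

*Item 2.* Let $F_+$ and $F_-$ define disjoint, recursively inseparable r.e. sets $H_+$ and $H_-$. Choose $l_\pm$ with $\langle l_\pm,\mu\rangle=1-2F_\pm^2$. Let $\gamma(n)=1$ on $H_+$ and $\gamma(n)=-1$ elsewhere. The points of the system are pairs $(x,\xi)$ with all coordinates in $[-1,1]$.

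- The initial point is $(\mu(0,0),\gamma(0))$.
- $K$ is given by $\langle l_+,x\rangle\le\xi\le-\langle l_-,x\rangle$.
- Letter $i$ relates $(x,\xi)$ to $(M_ix,\xi/c)$.
- An extra letter $\star$ relates $(x,\xi)$ to $(M_\star x,\xi')$ for every $\xi'\in[-1,1]$.

Assign $c^{-|w|}(\mu(n,y),\gamma(n))$ to a word $w$ with letter counts $(n,y)$. This is a solution, since $1-2F_\pm^2$ equals $1$ at a zero of $F_\pm$ and is at most $-1$ elsewhere.

In any solution, let $\xi_n$ be the last coordinate at the word $\star^n$. If $n\in H_+$, continue with letters that count up to a zero of $F_+$. The constraint $K$ then gives $c^n\xi_n\ge1$. Likewise, $n\in H_-$ gives $c^n\xi_n\le-1$. A computable solution would therefore separate $H_+$ from $H_-$. ∎

**Proof idea for Proposition 1.** A scheduler guaranteeing $\beta_\lambda$ must satisfy pointwise inequalities on the last slot. By (E2), these must be equalities. By (E3), they are then equations between vectors.

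**Proof.** The option $L[0]$ gives $U\le0$ at $\mathit{in}$. So every guarantee is at most $\beta_\lambda$.

Suppose $(x_w)$ is a solution. Let $w$ list the indices of the states $S_i$ visited after $S_0$. Let the scheduler ignore time and select $x_w$ in $B$. In $A_i$, reached with the word $wi$, let it select $(x_w,x_{wi})$. Consider the following values for $U$:

- $0$ at $\mathit{in}$ and $S_0$, and $-\varphi_{x_0}$ at $A_0$;
- $\varphi_{x_w}$ at $N$ reached with the word $w$, and at each of its options;
- $\varphi_{x_w}'-\varphi_{x_{wi}}$ at $A_i$ reached with the word $wi$.

They are bounded because the polytopes are bounded. They satisfy (2), since $I(\varphi_x'-\varphi_y+\varphi_y)=\varphi_x$ by (E1), and the other equations are immediate. By uniqueness they are the true values. So the scheduler guarantees $\beta_\lambda$.

Conversely, suppose the value is $\beta_\lambda$. By Lemma 1, some $\sigma$ of resolution $\delta$ attains it. Consider only records in which $\mathit{in}$ and all later states are entered in the last slot. Each such record $r$ has a bounded continuous function $U_r$ on $(0,\ell]$.

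**Claim.** *Let $r$ end in $S_i$, and suppose $U_r\ge\varphi_x$. Let $y\in K$ be the point selected at $rNB$. Then $(x,y)\in P_i$ and $U_{rN}=\varphi_y$.*

Let $(\hat x,\hat y)\in P_i$ be selected at $rA_i$. As $B$ is an option of $N$, the function $\Delta=\varphi_y-U_{rN}$ is non-negative. By (2) and (E1),
$$0\ \le\ U_r-\varphi_x\ =\ \varphi_{\hat x-x}+I\varphi_{y-\hat y}-I\Delta .$$
Integrate over $(0,\ell]$. By (E2), we get $\int_0^\ell(\ell-u)\Delta(u)\,du\le0$, and so $\Delta=0$. Now $\varphi_{\hat x-x}+I\varphi_{y-\hat y}$ is non-negative with integral zero, so it vanishes. By (E3), $\hat x=x$ and $\hat y=y$. This proves the claim.

Since $\sigma$ guarantees $\beta_\lambda$, the non-positive function $U$ at $\mathit{in}$ vanishes on $(0,\ell]$. So $U\ge0=\varphi_0$ at $S_0$. Let $r_w$ be the record that leads through $S_0$ and the word $w$ to $N$, and let $x_w\in K$ be selected at $r_wB$.

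The claim for $i=0$ shows that the empty word gets $x_0$, with $U=\varphi_{x_0}$ at its record. If $U_{r_w}=\varphi_{x_w}$, then $U_{r_wS_i}\ge\varphi_{x_w}$ because $S_i$ is an option of $N$. The claim gives $(x_w,x_{wi})\in P_i$ and $U_{r_{wi}}=\varphi_{x_{wi}}$. By induction, $(x_w)$ is a solution. It is computable if $\sigma$ is. ∎

## C Proofs of Lemma 4 and Proposition 2

**Proof idea for Lemma 4.** At the optimum, the environment changes its choice at a time $t$ for which $e^t$ is a rational number *minus* $e$. Raised to an odd power, this minus sign makes the constant term negative.

**Proof.** Put $n=\lambda-1$, $z=e^t-1$ and $Z=e-1$. For any continuous $f$,
$$\lambda e^{-\lambda(1-t)}\cdot e^{-nt}f(z)\,dt=\lambda e^{-\lambda}f(z)\,dz .\tag{6}$$
Choose a rational $\rho$ such that $z_0:=2\rho-Z$ satisfies $\max(0,e^{1-\delta}-1)<z_0<Z$. Then $0<z_0<\rho$, and the times with $z\in[z_0,Z]$ lie in the first slot. Put
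$$f_\theta(z)=\alpha z(1+z)^{n-1}+\theta\,z(z-\rho)(z-2\rho).$$

We now choose $\alpha$ and the range of $\theta$. Let $\alpha^*=(z_0/(1+z_0))^{n-1}$, so that $0<\alpha^*<(1-1/e)^{n-1}<\frac13$. Write $f_\theta=\sum_k\binom nkw_kz^k$. Then $w_0=0$ and $w_n=\alpha$, and $w_k=\alpha k/n$ when $\theta=0$. Fix a rational $\eta>0$ so small that the $w_k$ increase strictly whenever $|\theta|\le\eta$ and $\alpha\in[\alpha^*/2,\frac13]$.

The equation $f_\theta(z_0)=z_0^n$ is linear in $\theta$ with a non-zero coefficient. For $\alpha=\alpha^*$ its solution is $\theta=0$. So we can fix a rational $\alpha\in[\alpha^*/2,\frac13]$ for which the solution $\theta^*$ lies in $[-\eta,\eta]$.

The component $\mathcal D$ starts in an environment state with two options. One is a chain with success function $e^{-nt}z^n$. The other is a controller state that chooses between chains with success functions $e^{-nt}f_{\eta}(z)$ and $e^{-nt}f_{-\eta}(z)$. These chains exist by Lemma 2(1). A scheduler amounts to one $\theta\in[-\eta,\eta]$ per slot. By (6), its guarantee in $\lambda\cdot\mathcal D$ is
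$$\lambda e^{-\lambda}\int_0^Z\min\big(z^n,f_{\theta(z)}(z)\big)\,dz .$$

On $[z_0,Z]$, the parameter $\theta$ is constant. The cubic term is odd about the midpoint $\rho$ of this interval and integrates to zero. So every guarantee is at most
$$\gamma:=\lambda e^{-\lambda}\Big(\int_0^{z_0}z^n\,dz+\int_{z_0}^Z\alpha z(1+z)^{n-1}dz\Big).$$

The constant choice $\theta^*$ attains $\gamma$. Indeed, $w_1,\dots,w_n$ are positive, so $f_{\theta^*}(z)/z^n$ decreases strictly, and it equals $1$ at $z_0$.

Finally, $z_0=2\rho+1-e$ and $Z=e-1$. So the bracket is a rational polynomial in $e$ of degree at most $\lambda$. As $\lambda$ is odd, its coefficient of $e^\lambda$ is $(-1+\alpha+\alpha)/\lambda$. Hence $\gamma\in(2\alpha-1)+V_\lambda$, and $2\alpha-1\in[-1,-\frac13]$. ∎

**Proof idea for Proposition 2.** We mix $\mathcal M$ with a calibrator so that the non-constant part of the value becomes positive. Markov chains then cancel this part exactly.

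**Proof.** A *delay chain* is a line of Markovian transitions to $\mathit{goal}$ whose first rate is $\lambda$. Its *failure probability* is the probability that it takes longer than $1$.

**Claim.** *Every positive $Q\in V_\lambda$ equals a finite sum $\sum_ic_is_i$, where the $c_i\ge0$ are rational and the $s_i\ge\frac12$ are failure probabilities of delay chains.*

Write $Q=\sum_{j=1}^\lambda q_je^{-j}$. Choose rationals $r_1,\dots,r_{\lambda-1}$ with sum $q_\lambda$ such that each $Q_j=q_je^{-j}+r_je^{-\lambda}$ is positive. They exist because the condition is open and has a real solution with all $Q_j$ equal. It suffices to represent each $Q_j$.

Let $f$ be the density of the sum of $k$ delays of rate $\lambda$. Append either one or two delays of rate $j$, and call the failure probabilities $s^+$ and $s^-$. With $g^+(u)=e^{-ju}$ and $g^-(u)=(1+ju)e^{-ju}$,
$$s^\pm=\int_0^\infty f(y)g^\pm(1-y)\,dy+\int_1^\infty f(y)\big(1-g^\pm(1-y)\big)\,dy=a^\pm e^{-j}+b^\pm e^{-\lambda}.$$
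Here $b^\pm$ are rational, and
$$a^+=\Big(\frac{\lambda}{\lambda-j}\Big)^k,\qquad a^-=a^+\Big(1+j-\frac{jk}{\lambda-j}\Big).$$
As $k\to\infty$, we have $a^\pm\to\pm\infty$ and $s^\pm\to1$. So for large $k$ the system
$$c^+a^++c^-a^-=q_j,\qquad c^+s^++c^-s^-=Q_j$$
has a unique solution, and it is non-negative. Given the first equation, the second is equivalent to $c^+b^++c^-b^-=r_j$. Hence the solution is rational. This proves the claim.

Now consider an initial state that leads with rates $\lambda\omega_i$ to components $\mathcal M_i$ sharing only $\mathit{goal}$, and with rate $\lambda(1-\sum_i\omega_i)$ to a deadlock. By (1), a guarantee is the $\omega_i$-weighted sum of the guarantees in the components $\lambda\cdot\mathcal M_i$. The scheduler can be chosen separately on each branch. So values add in the same way, and an optimal scheduler is optimal on every branch of positive weight.

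Put $w=(1-p)/7$ and choose an odd $\lambda\ge15$ with $e^{-\lambda}<w/6$. Take three branches:

- $\mathit{goal}$, with weight $1-6w$;
- a calibrator of value $\gamma\in d_0+V_\lambda$, with weight $w$;
- the hole, with weight $w/6$.

If the hole has value $\beta_\lambda$, they contribute $r+Q$, where
$$r=1-6w+wd_0+\tfrac w6,\qquad Q=-(1-6w)e^{-\lambda}+w(\gamma-d_0)+\tfrac w6(\beta_\lambda-1).$$
The number $r$ is rational and at least $1-7w=p$. Further, $Q\in V_\lambda$, and $\frac13\le\gamma-d_0\le2$ gives $0<Q\le2w$.

Add the delay chains of the claim as branches with weights $c_i$, the initial state playing their first delay. Then $\sum_ic_i\le4w$, so the total weight is below $1$. The total value becomes
$$r+Q+\sum_ic_i(1-s_i)=r+\sum_ic_i=:p',$$
a rational number with $p'\ge p$. Multiply all weights by $p/p'$. This gives $\mathcal C[\cdot]$, with $\omega=wp/(6p')$. ∎

## D Proofs of Proposition 3 and Lemma 5

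**Proof idea for Proposition 3.** If $x_0$ is safe, the environment maintains weights on the hidden index under which no option is profitable. Otherwise, the scheduler carries a profitable vector backwards along a word that violates safety.

**Proof.** *Suppose $x_0$ is safe.* Fix any scheduler. We show that
$$\langle\nu_b(x),U(h)\rangle\le c\,t^k/k!\tag{7}$$
for all $k$, all paths $h$ ending in $N_b$, and all safe $x$ with $\|x\|_\infty\le\frac12$. For $k=0$ this holds with some constant $c\ge0$, since $U$ is bounded.

For the induction step, it suffices to check each option of $N_b$. By (5), the option $[-\chi_b(l)]$ contributes $-\kappa t\langle x,l\rangle\le0$, and the options $[\chi_{\bar b}(y)]$ contribute $0$. For $A_{b,i}$, split
$$\nu_b(x)=\nu'+\tfrac12\nu_{\bar b}(2M_ix),\qquad \nu'=\tfrac12\mathbf 1+\iota_b(x)-\iota_{\bar b}(M_ix).$$
Both parts are non-negative. By (5), $\nu'$ is orthogonal to $U$ at $B_{b,i}$. The vector $U$ at $A_{b,i}$ lies below the vectors at both of its options. So (2) gives
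$$\langle\nu_b(x),U(hA_{b,i})\rangle\le\int_0^t\big\langle\nu_{\bar b}(2M_ix),\,U(hA_{b,i}S_{\bar b}N_{\bar b}[u])\big\rangle\,du .$$
The point $2M_ix$ is safe and has norm at most $\frac12$. The induction hypothesis bounds the integral by $c\,t^{k+1}/(k+1)!$, which proves (7).

Letting $k\to\infty$ gives $\langle\nu_0(x_0),U\rangle\le0$ at $N_0$. The other options of $J$ are orthogonal to $\nu_0(x_0)$, so the inequality also holds at $J$. As $\nu_0(x_0)$ is positive, some coordinate of $U$ at $J$ is non-positive. Hence $U\le0$ at the hiding state, and the guarantee is at most $\beta_\lambda$.

*Suppose $x_0$ is not safe.* Call $X\in\mathbb R^D$ *available* at a state if, for some $c>0$ and $k\in\mathbb N$, some scheduler achieves $U=c\,t^kX$ there for all $t\in(0,1]$.

Each controller state has two opposite options, so the scheduler can achieve $U=0$ there. Since it knows $t$, it can mix with this choice to decrease $c$ or increase $k$ at will. This yields three rules.

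- At a controller state, every non-negative combination of vectors available at its options is available.
- A vector available at $N_b$ is available at $S_b$, by (2).
- A vector available at both $B_{b,i}$ and $N_{\bar b}$ is available at $A_{b,i}$, since $c$ and $k$ can be matched at the two options.

Call $y\in\mathbb R^d$ *good* if $\chi_b(y)$ is available at $N_b$ for both $b$. The vector $-l$ is good. If $y$ is good, then $\chi_b(M_i^\top y)+\chi_{\bar b}(y)$ is available at $N_{\bar b}$ and at $B_{b,i}$, and hence at $A_{b,i}$. Adding $\chi_{\bar b}(-y)$ at $N_b$ shows that $M_i^\top y$ is good.

As $x_0$ is not safe, some good vector $y=-M_{i_1}^\top\cdots M_{i_k}^\top l$ has $\langle x_0,y\rangle>0$. Combining $\chi_0(y)$ with the other options of $J$ makes a positive multiple of $\mathbf 1$ available at $J$. Thus one scheduler achieves $U>0$ at the hiding state for all $t>0$, and it guarantees more than $\beta_\lambda$. ∎

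**Proof of Lemma 5.** Put $u=1-e^{-t}$ and consider the matrix
$$\frac14\begin{pmatrix}2u^7+u/10&u^7\\ u^7&u/10\end{pmatrix}.$$
Its entries are success functions by Lemma 2(1) with $n=7$. Indeed, $u$ has weights $w_k=k/7$, and $u^7$ has weights $(0,\dots,0,1)$.

The component $\mathcal D$ starts in a hiding state, followed by a controller state that chooses a row. Each row is a revealing state. It leads to the chain for the first column if $k=1$, and to the chain for the second column otherwise. The scheduler knows $t$, so the best $W$ at the hiding state is the value of this matrix game.

Subtracting $u^7/4$ from all entries leaves a diagonal matrix with entries $(u/10\pm u^7)/4$. Both are positive for $0<t\le1$, since $(1-1/e)^6<1/10$. A diagonal game with positive entries $x$ and $y$ has value $xy/(x+y)$, and its optimal strategy is continuous in them. So the value is
$$\tfrac14\big(u^7+u/20-5u^{13}\big).$$
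This is a rational polynomial in $e^{-t}$ of degree $13$, with constant term $-79/80$. By (4), $v_{\mathcal S}(\lambda\cdot\mathcal D)\in-\frac{79}{80}+V_\lambda$. ∎
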